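\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Elekes-Szab\'o type estimates for complex and unbalanced sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We strengthen the Solymosi-Zahl bound for the number of points of a Cartesian product $A\times B\times C$ on an algebraic surface. If the surface is irreducible, is not a coordinate cylinder, and does not encode additive group structure, then sets of $N$ \emph{complex} numbers give $O(N^{12/7})$ points. The previous complex bound was $O(N^{11/6})$. This estimate is the first in a sequence whose later members are stronger when $A$ is small, and are new even over the reals. For real sets, and surfaces that do not come from a family of M\"obius maps, we also prove the bound $|A|^{8/9}(|B||C|)^{1/2+\eps}$, up to linear terms. This saves a fixed power of $|A|$ for every polynomial ratio between the sizes of the sets. We show that no such saving holds for the surface $z=x(x+y)$.

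The proofs use a complex version of proximity, a point-curve incidence theorem in higher dimensions, and long compositions of the correspondences defined by the surface.
\end{abstract}

\section{Introduction}
Let $f\in\CC[x,y,z]$ be irreducible, with zero-locus $Z(f)$. By the Schwartz-Zippel lemma, $Z(f)$ contains $O(N^2)$ points of a product of three sets of size $N$. Elekes and Szab\'o \cite{ES}, extending work of Elekes and R\'onyai \cite{ER}, proved that the exponent can be lowered unless $f$ omits a variable or encodes additive group structure. Raz, Sharir, and de Zeeuw \cite{RSZ} obtained the exponent $11/6$, and an example in \cite{MRWZ} shows that one cannot go below $3/2$. For real sets with $|A|\le|B|\le|C|$, Solymosi and Zahl \cite{SZ} gave the estimate
\begin{equation}\label{SZbound}
|(A\times B\times C)\cap Z(f)|\lesssim(|A||B||C|)^{4/7}+|B||C|^{1/2}.
\end{equation}

This estimate has two limitations. Its proof uses the order of $\RR$, and to our knowledge $11/6$ has remained the best exponent over $\CC$. It also deteriorates when $A$ is small: even its first term is trivial once $|B|=|C|\ge|A|^3$. In that range the best earlier result is due to Bays and Zou \cite{BZ}. For $|B|=|C|=|A|^M$, they save a power of $|A|$ whose exponent is exponentially small in $M$.

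We address both limitations. Call a point of $Z(f)$ \emph{regular} if $f_xf_yf_z\neq0$ there. Near a regular point, $Z(f)$ is a graph $z=\phi_x(y)$, where the maps $\phi_x$ are analytic and invertible.

\begin{defn}
Suppose that $f$ depends on all three variables. We call $f$ \emph{additive}, \emph{affine}, or \emph{projective} if, near some regular point and after separate analytic changes of the coordinates $y$ and $z$, the maps $\phi_x$ are all translations, affine maps, or M\"obius maps, respectively. Put $\sigma(f)=1,2,3$ according to the first of these properties that $f$ has, and $\sigma(f)=\infty$ if it has none of them.
\end{defn}

The number $\sigma(f)$ is symmetric in $y$ and $z$. Being additive is the usual exceptional case in the Elekes-Szab\'o theorem, and is symmetric in all three variables. It is equivalent to the identity $\partial_x\partial_y\log(\partial_x\phi/\partial_y\phi)=0$, so it holds near every regular point if it holds near one. Our main result is the following.

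\begin{thm}\label{mainThm}
Let $f\in\CC[x,y,z]$ be irreducible and let $s\ge2$ be an integer. Then one or more of the following holds.
\begin{itemize}
\item[(A)] All finite sets $A,B,C\subset\CC$ satisfy
\begin{equation}\label{mainBound}
|(A\times B\times C)\cap Z(f)|\lesssim|A|^{\frac{2s^2-2s}{2s^2-1}}(|B||C|)^{\frac{s^2}{2s^2-1}}+|A|^{1-\frac1s}(|B|+|C|)+|A|,
\end{equation}
with a constant depending only on $s$ and $\deg f$.
\item[(B)] $f$ does not depend on all three variables.
\item[(C)] $\sigma(f)<s$.
\end{itemize}
\end{thm}

The case $s=2$ extends \eqref{SZbound} to $\CC$. It also lets us replace the second term by linear terms, which are needed when $Z(f)$ contains axis-parallel lines.

\begin{cor}\label{complexCor}
If $f$ is irreducible, depends on all three variables, and is not additive, then all finite sets $A,B,C\subset\CC$ satisfy
\[
|(A\times B\times C)\cap Z(f)|\lesssim(|A||B||C|)^{4/7}+|A|+|B|+|C|.
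\]
\end{cor}

The case $s=3$ is stronger than this as soon as $|B|=|C|>|A|^{8/5}$. For very unbalanced real sets, a different argument does better still.

\begin{thm}\label{uniformThm}
Suppose that $\sigma(f)=\infty$ and let $\eps>0$. Then all finite sets $A,B,C\subset\RR$ satisfy
\begin{equation}\label{uniformBound}
|(A\times B\times C)\cap Z(f)|\lesssim|A|^{8/9}(|B||C|)^{1/2+\eps}+|A|+|B|+|C|,
\end{equation}
with a constant depending only on $\eps$ and $\deg f$.
\end{thm}

To compare these estimates, let $\sigma(f)=\infty$ and $|B|=|C|=|A|^M$. The table lists the exponent $k$ in bounds of the form $|A|^{1-k}|B|$ for real sets.
\begin{center}
\begin{tabular}{l|cccc}
 & $M=1$ & $M=2$ & $M=3$ & any fixed $M>3$\\ \hline
first term of \eqref{SZbound} & $2/7$ & $1/7$ & none & none\\
Theorems \ref{mainThm} and \ref{uniformThm} & $2/7$ & $3/17$ & $4/31$ & $1/9-\eps$
\end{tabular}
\end{center}

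Taking $f=h(x,y)-z$ gives estimates for expanding polynomials.

\begin{cor}\label{expandCor}
Let $h\in\CC[x,y]$, and let $A,B\subset\CC$ be finite with $\deg h<|A|\le|B|$. Below, $g,p,u,v,w$ denote univariate complex polynomials and $k$ a positive integer.
\begin{itemize}
\item[(i)] If $h$ is not of the form $g(u(x)+v(y))$ or $g(u(x)v(y))$, then $|h(A\times B)|\gtrsim(|A||B|)^{3/4}$.
\item[(ii)] Suppose that $h$ is not of the form
\begin{equation}\label{specialForm}
g\big(p(x)(u(x)v(y)+w(x))^k\big).
\end{equation}
Then $|h(A\times B)|\gtrsim_s|A|^{1/s}|B|$ for every integer $s\geq 2$ with $|B|\le|A|^{s-1}$. If $h,A,B$ are real, then also $|h(A\times B)|\gtrsim_\eps|A|^{2/9}|B|^{1-\eps}$.
\end{itemize}
\end{cor}

When $|A|=|B|^\delta$, Bays and Zou \cite{BZ} obtain $|B|^{1+2^{-O(1/\delta)}}$ under the hypothesis of (i). Under the stronger hypothesis of (ii), we improve the gain in the exponent to about $\delta^2$ over $\CC$, and to almost $2\delta/9$ over $\RR$.

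One might hope that \eqref{uniformBound}, with some exponent below $1$ in place of $8/9$, holds for every non-additive $f$. This is false for $f=x(x+y)-z$, which has $\sigma(f)=2$.

\begin{prop}\label{counterProp}
Let $h(x,y)=x(x+y)$. For every $\eta>0$ there are $M$ and arbitrarily large finite sets $A,B\subset\RR$ with $|A|\le|B|\le|A|^M$ and $|h(A\times B)|\le|A|^\eta|B|$.
\end{prop}

The exponent $8/9$ also cannot be lowered to $1/2$. Indeed, for $h=x+y+(x-y)^2$ we have $\sigma(h-z)=\infty$, and Pohoata \cite{Po} constructed large real sets with $|h(A\times A)|\le|A|^{2-c}$. We do not know the best exponent, or whether Theorem \ref{uniformThm} extends to $\sigma(f)=3$. We stress that for three real sets of equal size, we do not improve the exponent $12/7$.

The proof of Theorem \ref{mainThm} uses the proximity idea of \cite{SZ}, with polynomial partitioning in place of order and $s$-tuples in place of pairs. The incidence estimate builds on Lewko's proof of the Szemer\'edi-Trotter theorem in arbitrary fields \cite{Lew}, which Le Quang-Ham \cite{Le} extended to two-parameter families of plane curves. We take from these works the interpolation with an extra variable and the resulting high order contact, and we add a Wronskian argument that works in every dimension. Theorem \ref{uniformThm} combines compositions of correspondences, which are also used in \cite{ES,BZ}, with a cutting theorem of Sharir and Zahl \cite{ShZ}. Proposition \ref{counterProp} adapts the sum-product counterexample of Bloom, Sawin, Schildkraut, and Zhelezov \cite{BSSZ}.

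\subsection{Applications to combinatorial geometry}
\paragraph{Distances between two real lines.} Place $m$ points on one line and $n\ge m$ points on another, where the lines are neither parallel nor orthogonal. The squared distances are values of $h=x^2+y^2-2\lambda xy$ with $\lambda\ne0,\pm1$, and $\sigma(h-z)=\infty$ (see Section \ref{polySec}). Hence there are $\gtrsim m^{2/9}n^{1-\eps}$ distinct distances between the two sets, and $\gtrsim m^{1/s}n$ if $n\le m^{s-1}$. The bound stated in \cite{SZ} is $\min(m^{3/4}n^{3/4},m^2)$. For $n=m^2$ we obtain $m^{7/3}$, whereas $m^{3/4}n^{3/4}=m^{9/4}$.

\paragraph{Distances between two complex lines.} The same polynomial describes two non-isotropic lines in $\CC^2$ that are neither parallel nor orthogonal. Thus $n$ points on each determine $\Omega(n^{3/2})$ distinct complex distances. The earlier bound, due to Solymosi and de Zeeuw \cite{SdZ}, was $\Omega(n^{4/3})$.

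\section{Proximate tuples in the complex plane}
From now on $f$ is irreducible and depends on all three variables. Implicit constants may depend on $\deg f$ and on the parameters $s,m,\eps$, and $K$ denotes a sufficiently large constant of this kind. We often use the following form of B\'ezout's theorem: a subset of $\CC^{O(1)}$ defined by $O(1)$ equations and inequations of degree $O(1)$ has $O(1)$ irreducible components, each of degree $O(1)$, and so do the closures of its coordinate projections.

The non-regular points of $Z(f)$ form a variety of dimension at most one and degree $O(1)$. It contains $O(|A|+|B|+|C|)$ points of $A\times B\times C$. It therefore suffices to estimate the size of
\[
G=\{\text{regular points of }Z(f)\text{ in }A\times B\times C\}.
\]
Any two coordinates of a regular point leave at most $\deg f$ choices for the third. In particular, $|G|\lesssim|A|\min(|B|,|C|)$.

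\begin{lem}\label{partitionLem}
Let $B,C\subset\CC$ be finite and let $1\le R\le\min(|B|,|C|)$. There are partitions of $B$ and $C$, into parts of size $O(|B|/R)$ and $O(|C|/R)$ respectively, with the following property. For every nonzero $g\in\CC[y,z]$ of degree $O(1)$, the points of $B\times C$ on
\[
\Gamma=\{g=0,\ g_yg_z\ne0\}
\]
are covered by $O(R)$ products of a part of $B$ with a part of $C$.
\end{lem}
\begin{proof}
Identify $\CC$ with $\RR^2$. By polynomial partitioning \cite{GK}, there is a nonzero real polynomial $p$ of degree $O(R^{1/2})$ such that each component of $\RR^2\setminus Z(p)$ contains at most $|B|/R$ points of $B$. We may take $p$ squarefree. Then $p=\nabla p=0$ has $O(R)$ solutions, and the rest of $Z(p)$ is a one-dimensional manifold. Along each component of this manifold, mark every $\lceil|B|/R\rceil$-th point of $B$. Let $E_B$ consist of the singular and the marked points, so $|E_B|=O(R)$.

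The \emph{cells} are the points of $E_B$, the components of $Z(p)\setminus E_B$, and the components of $\RR^2\setminus Z(p)$. They partition $B$ into parts of size $O(|B|/R)$. Construct $q$, $E_C$, and cells for $C$ in the same way.

By Barone and Basu \cite{BB}, the sign conditions of $O(1)$ polynomials of degree $O(D)$ cut a two-dimensional real variety in $\RR^4$, defined in degree $O(1)$, into $O(D^2)$ connected pieces. Apply this to $Z(g)\subset\RR^4$ and the polynomials
\[
p(y),\quad|\nabla p(y)|^2,\quad q(z),\quad|\nabla q(z)|^2,\quad|g_yg_z|^2.
\]
This divides $\Gamma$ into $O(R)$ connected pieces. Now remove the $O(R)$ points of $\Gamma$ with $y\in E_B$ or $z\in E_C$, and make each a piece by itself. Both projections $\Gamma\to\CC$ are local homeomorphisms. Hence a piece containing such a point is a single point or a connected subset of a one-dimensional manifold, and removing the point leaves at most two components. We still have $O(R)$ pieces, and each lies in a product of two cells.
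\end{proof}

Fix $s\ge2$ and define
\[
\Omega=\{(x,\by,\bz)\in\CC\times\CC^s\times\CC^s\colon(x,y_i,z_i)\text{ is a regular point of }Z(f)\text{ for each }i\}.
\]
This is a smooth variety of pure dimension $s+1$. Both $(x,\by)$ and $(x,\bz)$ are local coordinates at each of its points. For $I\subset\Omega$, let $I_\by,I_\bz\subset\CC^s$ be the projections of $I$ to the indicated coordinates.

\begin{lem}\label{tuplesLem}
Let $\Theta(x,\by)$ be a nonzero polynomial of degree $O(1)$, and suppose that $|G|\ge K(|A|+|B|)$. Then there is a finite set $I\subset\Omega\setminus Z(\Theta)$ with
\begin{equation}\label{tupleSizes}
|I|\gtrsim|G|,\qquad|I_\by|\lesssim|B|\Big(\frac{|A||B|}{|G|}\Big)^{s-1},\qquad|I_\bz|\lesssim|C|\Big(\frac{|A||C|}{|G|}\Big)^{s-1}.
\end{equation}
\end{lem}
\begin{proof}
There are $O(1)$ values $a$ with $\Theta(a,\cdot)\equiv0$. Discard the $O(|B|)$ points of $G$ above them. Apply Lemma \ref{partitionLem} with $R=c|G|/|A|$, where $c$ is a small constant. For each remaining $a$, taking $g=f(a,\cdot,\cdot)$ divides the points of $G$ above $a$ into $O(R)$ classes, each lying in a product of two parts.

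Split each class into groups of $t=(\deg f)(\deg\Theta+1)$ points, with fewer than $t$ points left over. Only $O(tR|A|)$ points are left over in all, so for small $c$ there are $\gtrsim|G|$ groups. A group above $a$ has more than $\deg\Theta$ distinct $y$-coordinates. We can therefore choose $s$ points $(a,b_i,c_i)$ from it, with repetition allowed, so that $\Theta(a,b_1,\ldots,b_s)\ne0$. Let $I$ contain one such tuple from each group. The $b_i$ lie in a single part, so $|I_\by|\lesssim|B|(|B|/R)^{s-1}$, and likewise for $I_\bz$.
\end{proof}

\section{Safe tuples and safe walks}
We next turn the hypothesis on $\sigma(f)$ into two non-degeneracy statements. Near a regular point $(a_0,b_0,c_0)$, consider the following vector fields on the $y$-line, which we identify with their coefficients:
\[
\xi_a=\frac{\partial_a\phi_a(y)}{\phi_a'(y)}\,\partial_y=\frac{f_x}{f_y}\big(a,y,\phi_a(y)\big)\,\partial_y.
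\]

\begin{lem}\label{lieLem}
As $a$ ranges over any small disc about $a_0$, the fields $\xi_a$ generate a Lie algebra of dimension at least $\sigma(f)$. The same holds with $y$ and $z$ interchanged.
\end{lem}
\begin{proof}
Suppose that the algebra has finite dimension $d$. It contains a field that is nonzero at $b_0$. By Lie's classification of such algebras on a line (see \cite[Chapter 2]{Ol}), we have $d\le3$, and in a suitable local coordinate the algebra is spanned by $\partial_y,\ldots,y^{d-1}\partial_y$. Choose the coordinate $z$ so that $\phi_{a_0}$ is the identity. The maps $\psi_a=\phi_a^{-1}$ satisfy $\partial_a\psi_a=-\xi_a(\psi_a)$. The right side is a polynomial in $\psi_a$ of degree less than $d$. Thus the $\psi_a$ are translations, affine maps, or M\"obius maps when $d=1,2,3$ respectively, and $\sigma(f)\le d$.
\end{proof}

Define two vector fields tangent to $\Omega$:
\[
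X=\partial_x-\sum_i\frac{f_x}{f_z}(x,y_i,z_i)\,\partial_{z_i},\qquad
Y=\partial_x-\sum_i\frac{f_x}{f_y}(x,y_i,z_i)\,\partial_{y_i}.
\]
The flow of $X$ fixes $\by$, and the flow of $Y$ fixes $\bz$.

\begin{defn}
A point of $\Omega$ is \emph{safe} if the tangent space there is spanned by $X$, $Y$, and their iterated brackets of length at most $s$.
\end{defn}

\begin{lem}\label{safeTuples}
If $\sigma(f)\ge s$, then some nonzero polynomial $\Theta(x,\by)$ of degree $O(1)$ vanishes at every unsafe point of $\Omega$.
\end{lem}
\begin{proof}
The unsafe set is cut out in $\Omega$ by minors of degree $O(1)$. It suffices to show that it has empty interior, since its projection to $\CC^{s+1}$ then has dimension at most $s$.

Suppose otherwise. On some open set, the spans $\mathcal D_1\subset\cdots\subset\mathcal D_s$ of the brackets of length at most $1,\ldots,s$ have constant ranks between $2$ and $s$. So $\mathcal D_j=\mathcal D_{j+1}$ for some $j$, and this distribution is involutive. By the Frobenius theorem, on some polydisc in the coordinates $(x,\by)$ there is a holomorphic function $g$ with $Xg=Yg=0$ and $dg$ nowhere zero.

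In these coordinates $X=\partial_x$ and $X-Y=\sum_i\xi^{(i)}_x(y_i)\partial_{y_i}$, where $\xi^{(i)}$ comes from the $i$-th branch of $\phi$. Hence $g$ depends only on $\by$. It is annihilated by the Lie algebra $\mathfrak h$ generated by the fields $(\xi_a^{(1)},\ldots,\xi_a^{(s)})$, as $a$ varies. For $\zeta=(\zeta_1,\ldots,\zeta_s)\in\mathfrak h$, put $\lambda_{i,t}(\zeta)=\zeta_i(t)$. By Lemma \ref{lieLem}, for each fixed $i$ the functionals $\lambda_{i,t}$ span a space of dimension at least $s$. We can thus choose $t_1,\ldots,t_s$ in turn so that $\lambda_{1,t_1},\ldots,\lambda_{s,t_s}$ are independent. The values of $\mathfrak h$ at $(t_1,\ldots,t_s)$ then fill $\CC^s$, so $dg$ vanishes there. This is a contradiction.
\end{proof}

\begin{defn}
A \emph{walk} of length $m$ is a tuple $(x_1,\ldots,x_m;t_0,\ldots,t_m)$ such that $(x_i,t_i,t_{i-1})$ is a regular point of $Z(f)$ for odd $i$, and $(x_i,t_{i-1},t_i)$ is one for even $i$. The walks form a smooth variety with local coordinates $(x_1,\ldots,x_m,t_0)$. Locally, write $t_i=\Phi_i(x_1,\ldots,x_i;t_0)$. A walk is \emph{safe} if the map
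\begin{equation}\label{jetMap}
\big(t_0,\ \Phi_m,\ \partial_{t_0}\Phi_m,\ \ldots,\ \partial_{t_0}^{m-1}\Phi_m\big)
\end{equation}
from the variety of walks to $\CC^{m+1}$ has nonzero Jacobian there.
\end{defn}

By implicit differentiation, \eqref{jetMap} and its Jacobian are rational functions of degree $O(1)$ in the entries of the walk.

\begin{lem}\label{safeWalks}
If $\sigma(f)=\infty$, then some nonzero polynomial $\Theta(t_0,x_1,\ldots,x_m)$ of degree $O(1)$ vanishes at every unsafe walk.
\end{lem}
\begin{proof}
Again it suffices to show that the unsafe set has empty interior. Up to sign, the Jacobian is the Wronskian in $t_0$ of $\partial_{x_1}\Phi_m,\ldots,\partial_{x_m}\Phi_m$. So, in any given polydisc, we must find $x_1,\ldots,x_m$ for which these functions of $t_0$ are linearly independent.

We use induction. Suppose that the functions $\partial_{x_j}\Phi_{i-1}$, $j<i$, are independent for all $x'=(x_1,\ldots,x_{i-1})$ in a smaller polydisc. We have $\Phi_i=\psi_{x_i}\circ\Phi_{i-1}$, where $\psi$ is a branch of $\phi$ or of its inverse. Let $\xi_a$ be the fields associated with $\psi$. After division by $\psi_{x_i}'\circ\Phi_{i-1}$, the functions $\partial_{x_j}\Phi_i$ become
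\[
\partial_{x_1}\Phi_{i-1},\ \ldots,\ \partial_{x_{i-1}}\Phi_{i-1},\ \ \xi_{x_i}\circ\Phi_{i-1}.
\]
Suppose that these are always dependent. Then for each $a$ there is a holomorphic vector field $\hat\xi_a$ in the variables $x'$ with $\hat\xi_a\Phi_{i-1}=\xi_a\circ\Phi_{i-1}$ identically in $t_0$. Relations of this form are preserved by linear combinations and brackets. So for fixed $x'$, the injective map $\xi\mapsto\xi\circ\Phi_{i-1}$ sends the Lie algebra generated by the $\xi_a$ into a space of dimension $i-1$. This contradicts Lemma \ref{lieLem}. Independence is an open condition, so the induction continues.
\end{proof}

\section{From incidences in higher dimensions to the main theorem}
An \emph{$X$-curve} is an irreducible component of a fiber of $\by\colon\Omega\to\CC^s$, and a \emph{$Y$-curve} is one of a fiber of $\bz$. These curves are smooth, have degree $O(1)$, and are tangent to $X$ and $Y$ respectively. Each fiber is a disjoint union of $O(1)$ of them. We will prove the following Szemer\'edi-Trotter type bound.

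\begin{prop}\label{incidenceProp}
Every finite set $I\subset\Omega$ of safe points satisfies
\[
|I|\lesssim(|I_\by||I_\bz|)^{\frac s{2s-1}}+|I_\by|+|I_\bz|.
\]
\end{prop}

Say that a polynomial $H(x,\by,\bz)$ has \emph{type} $(e,d)$ if its degree is at most $e$ in $(x,\bz)$ and at most $d$ in $\by$. Let $\Delta=\prod_i(f_yf_z)(x,y_i,z_i)$, which has no zeros on $\Omega$. The polynomial vector fields $\tilde X=\Delta X$ and $\tilde Y=\Delta Y$ increase each entry of the type by $O(1)$.

\begin{lem}\label{wronskianLem}
There is a constant $c>0$ with the following property. Let $u,v\ge K$, and let $I\subset\Omega$ be finite. Suppose that each $X$-curve meeting $I$ contains at least $u$ points of $I$, and each $Y$-curve meeting $I$ contains at least $v$. If $H$ has type $(cu,cuv)$ and vanishes on all $Y$-curves meeting $I$, then $XH$ also vanishes on these curves.
\end{lem}
\begin{proof}
Let $T=\lfloor c_1u\rfloor$, where $c_1$ is a small constant and $c$ is much smaller than $c_1$. Every $\tilde Y^jH$ vanishes on $I$. For $j\le T$, its degree in $(x,\bz)$ is $O(c_1u)$. Since $\by$ is constant on an $X$-curve, B\'ezout's theorem shows that $\tilde Y^jH$ vanishes on every $X$-curve meeting $I$. It follows that $Y^jH$ vanishes on these curves for $j\le T$, and so
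\begin{equation}\label{contact}
XY^jH(q)=0\qquad(q\in I,\ 0\le j\le T).
\end{equation}

The coordinate fields of the local coordinates $(x,\bz)$ are $Y$ and $Z_i=\partial_{z_i}-(f_z/f_y)(x,y_i,z_i)\partial_{y_i}$. In particular, these fields commute. We have $X=Y-\sum_iw_iZ_i$, where $w_i=(f_x/f_z)(x,y_i,z_i)$.

Fix a $Y$-curve $\ell$ meeting $I$, and put $n_i=(Z_iH)|_\ell$. For $q\in I\cap\ell$ we have $Y^{j+1}H(q)=0$. Thus \eqref{contact} says that the function
\[
n_q=\sum_iw_i(q)\,n_i,
\]
a combination of the $n_i$ with constant coefficients, vanishes to order greater than $T$ at $q$.

If all the $n_i$ are zero, then $XH$ vanishes on $\ell$. Otherwise, let $W$ be the Wronskian, with respect to $x$, of a basis of their span. It is not identically zero, and it is the restriction to $\ell$ of a polynomial of degree $O(cuv)$ divided by a power of $\Delta$. So $W$ has $O(cuv)$ zeros on $\ell$, counted with multiplicity. If $n_q\not\equiv0$, we may include $n_q$ in the basis, which changes $W$ only by a constant factor. Hence $W$ vanishes to order at least $T-s$ at such a point $q$. There are therefore $O(cuv/(T-s))$ such points, which is at most $v/2$ for small $c$.

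It follows that at least $v/2$ points $q\in\ell$ have $w(q)$ in the linear space
\[
U=\Big\{\omega\in\CC^s\colon\sum_i\omega_in_i\equiv0\Big\}.
\]
The map $w=(w_1,\ldots,w_s)$ is rational of degree $O(1)$, and $\ell$ is irreducible. As $v$ is large, $w(q)\in U$ for every $q\in\ell$. Thus $XH(q)=-\sum_iw_i(q)n_i(q)=0$ on $\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{incidenceProp}]
Put $u=c_2|I|/|I_\by|$ and $v=c_2|I|/|I_\bz|$, with $c_2$ small. We may assume that $u,v\ge K$. Repeatedly delete the points on any $X$-curve with fewer than $u$ remaining points, and on any $Y$-curve with fewer than $v$. At most $|I|/2$ points are deleted, so a nonempty set satisfying the hypothesis of Lemma \ref{wronskianLem} remains. Let $L$ be the union of the $O(|I_\bz|)$ $Y$-curves that meet it.

We claim that no nonzero polynomial $F(x,\by)$ of type $(cu/2,cuv/2)$ vanishes on $L$. Otherwise, choose one of least total degree. It is not constant. By Lemma \ref{wronskianLem}, applying any word of length at most $s$ in $\tilde X,\tilde Y$ to $F$ gives a polynomial that vanishes on $L$. The brackets of $\tilde X,\tilde Y$ of length at most $s$ span the same spaces as those of $X,Y$. So the differential of $F|_\Omega$ vanishes at every safe point of $L$. Safety is a Zariski open condition and every curve of $L$ has a safe point, so this differential vanishes on all of $L$. Since $(x,\by)$ are local coordinates, all first partial derivatives of $F$ vanish on $L$. One of them is nonzero, which contradicts minimality.

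The polynomials $F(x,\by)$ of this type form a space of dimension $\gtrsim u(uv)^s$. Vanishing on one $Y$-curve imposes $O(uv)$ linear conditions. The claim therefore gives $u(uv)^s\lesssim uv|I_\bz|$, that is, $|I|^{2s-1}\lesssim(|I_\by||I_\bz|)^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}]
Suppose that (B) and (C) fail and that $|G|\ge K(|A|+|B|)$. Lemmas \ref{tuplesLem} and \ref{safeTuples} give a set of safe points satisfying \eqref{tupleSizes}. By Proposition \ref{incidenceProp},
\[
|G|\lesssim\bigg((|B||C|)^s\Big(\frac{|A|}{|G|}\Big)^{2s-2}\bigg)^{\frac s{2s-1}}+(|B|^s+|C|^s)\Big(\frac{|A|}{|G|}\Big)^{s-1}.
\]
Solving for $|G|$ gives \eqref{mainBound}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{complexCor}]
By symmetry, assume that $|A|\le|B|\le|C|$. Combine the case $s=2$ of \eqref{mainBound} with the bound $|G|\lesssim|A||B|$, and note that
\[
\min\big(|A||B|,\ |A|^{1/2}|C|\big)\le(|A||B|)^{3/7}\big(|A|^{1/2}|C|\big)^{4/7}\le(|A||B||C|)^{4/7}.\qedhere
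\]
\end{proof}

\section{From long walks to a uniform saving}
Sharir and Zahl \cite[Theorem 1.1]{ShZ} proved that $n$ real algebraic plane curves of bounded degree, with no common components, can be cut into $O_\eta(n^{3/2+\eta})$ arcs, any two of which meet at most once. Given a point set $P$, join consecutive points along each arc. This draws a simple graph with $O(n^2)$ crossings. As in Sz\'ekely's argument \cite{Sz}, the crossing lemma bounds the number $\mathcal I$ of point-curve incidences by
\begin{equation}\label{cutBound}
\mathcal I\lesssim|P|^{2/3}n^{2/3}+|P|+n^{3/2+\eta}.
\end{equation}
The exponents here do not depend on the number of parameters needed to describe the curves.

\begin{lem}\label{richLem}
Let $0<\eps\le1$, let $P\subset\RR^2$ be finite and nonempty, and suppose that $r^{5-\eps}\ge K|P|^2$. A family of distinct irreducible real curves of degree $O(1)$, each containing at least $r$ points of $P$, has $O(|P|^2/r^2+|P|)$ incidences with $P$.
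\end{lem}
\begin{proof}
Take $\eta=\eps/4$ and $n_0=\lfloor cr^{2-\eps}\rfloor$, with $c$ small. A subfamily of $n\le n_0$ curves has $\mathcal I\ge rn$, so the last term of \eqref{cutBound} can be absorbed into the left side. Substituting $n\le\mathcal I/r$ gives $\mathcal I\lesssim|P|^2/r^2+|P|$. In particular,
\[
n\lesssim|P|^2/r^3+|P|/r\lesssim K^{-1/2}r^{2-\eps},
\]
so $n<n_0$ for large $K$. The whole family thus has fewer than $n_0$ curves, and the bound applies to it.
\end{proof}

Now let $\sigma(f)=\infty$, $0<\eps\le 1$, and $A,B,C\subset\RR$. If $f$ is not a multiple of a real polynomial, then its real zeros lie on $Z(f)\cap Z(\bar f)$, which has dimension at most one, and \eqref{uniformBound} is immediate. So we assume that $f$ is real, that $|B|\le|C|$, and that $|G|\ge K(|A|+|B|+|C|)$. Put
\[
\mu=|G|/|A|,\qquad\beta=|B|/\mu,\qquad\gamma=|C|/\mu,\qquad Q=\beta\gamma.
\]
Then $1\lesssim\beta\le\gamma$ and $1\le\mu\lesssim|B|$. Let $D_i=C$ for even $i$ and $D_i=B$ for odd $i$. For $m\ge2$, define
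\[
J=\prod_{i=1}^{m-1}\frac{|D_i|}\mu,\qquad E=\frac{|D_0||D_m|}{\mu^2},\qquad T_m=J^5E^2.
\]
Note that $J^2E=Q^m$.

\begin{lem}\label{dichotomyLem}
For each $m\ge2$, at least one of the following holds:
\[
\mathrm{(a)}\quad\mu^{1-\eps}\lesssim T_m,\qquad\qquad\mathrm{(b)}\quad|A|^m\lesssim\mu\,Q^{4m}/T_m.
\]
\end{lem}
\begin{proof}
Regard $G$ as a bipartite multigraph between $B$ and $C$, with edges labelled by $A$. Each label occurs $O(1)$ times at a vertex. Repeatedly delete the vertices of $B$ of degree less than $|G|/(4|B|)$ and those of $C$ of degree less than $|G|/(4|C|)$. At least $|G|/2$ edges remain.

We build walks from the remaining edges, so that the polynomial $\Theta$ of Lemma \ref{safeWalks} stays nonzero as its variables are specialized. For the first edge, this excludes pairs $(t_0,x_1)$ on a curve of degree $O(1)$, and hence $O(|A|+|C|)$ edges. At each later step it excludes $O(1)$ labels. So the number of safe walks with $x_i\in A$ and $t_i\in D_i$ is
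\[
\gtrsim|G|\prod_{i=1}^{m-1}\frac{|G|}{|D_i|}=\frac{|A|^m\mu}J.
\]

To each of these walks, assign the point $(t_0,t_m)$ of $P=D_0\times D_m$, and the Zariski closure of the local graph of $\Phi_m(x_1,\ldots,x_m;\cdot)$. The latter is an irreducible real curve through the point. It is the closure of a projection of a component of the curve of all walks with labels $x_1,\ldots,x_m$. So it has degree $O(1)$, and only $O(|A|^m)$ curves arise.

A curve of degree $O(1)$ has $O(1)$ branches at a point. A given point-curve pair therefore leaves $O(1)$ possible values of \eqref{jetMap}. A safe walk is an isolated point in its fiber of \eqref{jetMap}, so each value comes from $O(1)$ safe walks. Our curves thus have $\gtrsim|A|^m\mu/J$ incidences with $P$. This remains true after discarding the curves with fewer than $r=c\mu/J$ points, for small $c$.

We have $|P|=\mu^2E$, $r\lesssim\mu$, and $r^2\lesssim|P|$. If (a) fails with a sufficiently large constant, then $r^{5-\eps}\ge K|P|^2$. Lemma \ref{richLem} gives $|A|^m\mu/J\lesssim|P|^2/r^2$, that is,
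\[
|A|^m\lesssim\mu J^3E^2=\mu\,Q^{4m}/T_m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniformThm}]
Since $|G|=|A|(|B||C|/Q)^{1/2}$, it suffices to prove that
\begin{equation}\label{Qgoal}
Q\gtrsim|A|^{2/9}\mu^{-\eps}.
\end{equation}
We have $T_m=Q^{(5m-1)/2}$ for odd $m$ and $T_m=\beta Q^{5m/2-1}$ for even $m$. So $T_{m+1}/T_m$ equals $\beta Q^2\le Q^{5/2}$ for odd $m$, and $Q^3/\beta\lesssim Q^3$ for even $m$. In particular,
\begin{equation}\label{ratio}
T_{m+1}/T_m\lesssim Q^{m/2}\qquad(m\ge5).
\end{equation}
Apply Lemma \ref{dichotomyLem} for $5\le m\le m_0$, where $m_0=5+\lceil1/\eps\rceil$.

Suppose first that (a) holds for $m=5$, so $\mu^{1-\eps}\lesssim Q^{12}$. In the present notation, Theorem \ref{mainThm} with $s=4$ gives either $|A|^7\lesssim\mu Q^{16}\lesssim\mu^\eps Q^{28}$ or $|A|^{1/4}\lesssim\gamma\lesssim Q$. Both imply \eqref{Qgoal}.

Suppose next that (b) holds for $m=m_0$. Since $T_{m_0}\gtrsim1$, we get $Q\gtrsim|A|^{1/4}\mu^{-1/(4m_0)}$, which again implies \eqref{Qgoal}.

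Otherwise, (a) fails for $m=5$ and holds for $m=m_0$. There is then an $m$ with $5\le m<m_0$ such that (b) holds for $m$ and (a) holds for $m+1$. By \eqref{ratio},
\[
|A|^m\lesssim\mu^\eps Q^{4m}\,T_{m+1}/T_m\lesssim\mu^\eps Q^{9m/2},
\]
and \eqref{Qgoal} follows.
\end{proof}

\section{Expanding polynomials and a counterexample}\label{polySec}
For $f=h(x,y)-z$, the fields $\xi_a=(h_x/h_y)(a,y)\partial_y$ are rational. If $f$ is projective, then for $a$ in some disc they lie in the three-dimensional Lie algebra of infinitesimal M\"obius maps in a suitable coordinate. So $\sigma(f)=\infty$ whenever $\xi_a$ has a pole that moves with $a$. This applies to $x^2+y^2-2\lambda xy$ with $\lambda\ne0,\pm1$, and to $x+y+(x-y)^2$. In general we have the following.

\begin{lem}\label{classifyLem}
If $h$ depends on both variables and $\sigma(h-z)<\infty$, then $h$ has the form \eqref{specialForm}.
\end{lem}
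\begin{proof}
Let $\mathfrak g$ be the Lie algebra generated by the $\xi_a$, for $a$ in a disc as above on which $\deg h(a,\cdot)=\deg_yh$. Then $\xi_a=O(|y|)\partial_y$ as $y\to\infty$, so all fields in $\mathfrak g$ vanish at $\infty$. If the least order of vanishing is $j\ge1$, then brackets vanish to order at least $2j$. Hence $[\mathfrak g,\mathfrak g]\ne\mathfrak g$, so $\mathfrak g\not\cong\mathfrak{sl}_2$ and $\dim\mathfrak g\le2$.

If $\dim\mathfrak g=1$, then $h_x/h_y$ is a function of $x$ times a function of $y$. It is known that this forces $h=g(u(x)+v(y))$ or $h=g(u(x)v(y))$; see \cite{ER,Tao}. Both are of the form \eqref{specialForm}.

Suppose that $\dim\mathfrak g=2$. By Lie's classification, $\mathfrak g$ has a basis $\zeta,v\zeta$ with $\zeta v=1$. Here $v(y)$ is rational, being a ratio of rational fields. Thus
\[
h_x/h_y=\big(p(x)v(y)+q(x)\big)/v'(y)
\]
with linearly independent rational functions $p,q$. Along a level curve $y(x)$ of $h$, the algebraic function $V=v(y(x))$ solves $V'=-pV-q$. Averaging the conjugates of one such solution gives a rational solution $-w$. Then $q=w'+pw$, so $w$ is not constant. Choose a level curve with $V\ne-w$, and let $1/U$ be the product of the $k$ conjugates of $V+w$ over $\CC(x)$. Then $U$ is rational and $U'=kpU$. Consequently
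\[
H=U(x)\big(v(y)+w(x)\big)^k
\]
is constant along the level curves of $h$. Write $h=g(h_0)$ with $h_0$ not composite. The generic fiber of $h_0$ is irreducible by the Bertini-Krull theorem, so $H=R(h_0)$ for a nonconstant rational function $R$.

No fiber of $h_0$ is a union of horizontal and vertical lines, since otherwise $h_0=\mathrm{const}+p_1(x)q_1(y)$ and $\dim\mathfrak g=1$. The poles of $H$ lie on such lines. So $R$ is a polynomial, and hence so are $H$ and $v$. If $R'(t)=0\ne R(t)$, then the identity $H_y=kHv'/(v+w)$ would make the fiber $h_0=t$ a union of such lines. So every root of $R'$ is a root of $R$, which means that $R(t)=\lambda(t-t_0)^j$.

Since $w$ is not constant, $v+w$ is squarefree in $\CC(x)[y]$. Therefore $j$ divides $k$, and $h_0-t_0=U_1(x)(v+w)^{k/j}$ with $U_1$ rational. Writing $w$ in lowest terms and applying Gauss's lemma gives \eqref{specialForm}.
\end{proof}

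\begin{proof}[Proof of Corollary \ref{expandCor}]
In both parts $h$ depends on both variables. Take $f=h-z$ and $C=h(A\times B)$, so that $Z(f)$ contains $|A||B|$ points of $A\times B\times C$. Since $|A|>\deg h$, some $h(a,\cdot)$ with $a\in A$ is nonconstant. Thus $|B|\lesssim|C|\le|B|^2$.

In (i), $f$ is not additive by the fact from \cite{ER,Tao} quoted above, and we apply Corollary \ref{complexCor}. In (ii), $\sigma(f)=\infty$ by Lemma \ref{classifyLem}. Theorem \ref{mainThm} gives $|C|^{s^2}\gtrsim|A|^{2s-1}|B|^{s^2-1}$ or $|C|\gtrsim|A|^{1/s}|B|$. The first bound implies the second when $|B|\le|A|^{s-1}$. The real estimate follows from Theorem \ref{uniformThm}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counterProp}]
In a totally real number field of degree $d$, let $\mathcal O(S)$ be the set of algebraic integers whose conjugates all have absolute value at most $S$. Let $\mathcal U(T)$ be the set of units whose conjugates all have absolute value in $[e^{-T},e^T]$. We use two facts from \cite[Section 3]{BSSZ}. First, there are an absolute constant $K_0$ and such fields of arbitrarily large degree in which, for all $S,T\ge1$,
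\[
(S/K_0)^d\le|\mathcal O(S)|\le(K_0S)^d,\qquad(T/K_0)^{d-1}\le|\mathcal U(T)|\le(K_0T)^{d-1}.
\]
Second, the only unit with all conjugates in $[2/3,3/2]$ is $1$.

Embed such a field in $\RR$. Put $S=\lceil10e^{2T}\rceil$ and
\[
A=\mathcal U(T),\qquad P=S+\mathcal O(S/10),\qquad B=AP.
\]
A ratio of two elements of $P$ has all conjugates in $[9/11,11/9]$, so $|B|=|A||P|$. For $a,u\in A$ and $p\in P$, we have
\[
h(a,up)=au\,(a/u+p)\in\mathcal U(2T)\cdot\mathcal O(2S).
\]
Hence $|h(A\times B)|\le K_1^d|B|$ for an absolute constant $K_1\geq 2$. Fix $T$ with $(T/K_0)^{\eta/2}\ge K_1$. Then $K_1^d\le|A|^\eta$ for $d\ge2$. Also $|A|\le|B|\le|A|(K_0S)^d\le|A|^M$, where $M$ depends only on $\eta$. Letting $d\to\infty$ completes the proof.
\end{proof}

\end{document}
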